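\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}
\renewcommand{\refname}{BIBLIOGRAPHY}
\renewcommand{\abstractname}{ABSTRACT}

\newtheorem{lemma}{Lemma}[section]
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{WINDING AND THE COMPLEXITY\\ OF ATRIODIC CONTINUA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$. A piecewise linear map of a simple-$n$-od onto itself is given whose inverse limit is not $Y$-like for any tree $Y$ with fewer than $n$ endpoints, although each of its proper nondegenerate subcontinua is an arc. This gives a short, self-contained proof of Kennaugh's theorem that a simple-$n$-od-like continuum with only such subcontinua need not be simple-$(n-1)$-od-like. The proof rests on one lemma, which says roughly that a tree with fewer than $n$ endpoints cannot close up a path winding around an $n$-od.
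\end{abstract}

\section{BASIC TERMINOLOGY}

\begin{definition}
A \emph{continuum} is a nonempty compact connected metric space, and a \emph{map} is a continuous function. A continuum is \emph{indecomposable} if no two proper subcontinua cover it. It is a \emph{triod} if the complement of some subcontinuum splits into three nonempty mutually separated sets, and it is \emph{atriodic} if none of its subcontinua is a triod.
\end{definition}

\begin{definition}
A \emph{tree} is a finite connected graph with at least one edge and no cycle. The arc in a tree from $a$ to $b$ is written $[a,b]$, with $[a,a]=\{a\}$ and $(a,b]=[a,b]\setminus\{a\}$. A \emph{simple-$n$-od} is a tree made of $n$ arcs, its \emph{arms}, which share one endpoint and are otherwise disjoint.
\end{definition}

\begin{definition}
An \emph{$\epsilon$-map} is a map whose fibers have diameter less than $\epsilon$. Given a tree $Y$, a continuum is \emph{$Y$-like} if it admits an $\epsilon$-map onto $Y$ for every $\epsilon>0$.
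\end{definition}

\begin{definition}
For a map $f$ of a tree $T$ onto itself, the \emph{inverse limit} $\varprojlim(T,f)$ is the continuum of all $(x_0,x_1,\ldots)\in T^\infty$ with $f(x_{m+1})=x_m$ for every $m$. Its projection to the coordinate $x_m$ is denoted $\pi_m$.
\end{definition}

The following standard facts are used (see \cite{nadler} for background). A nondegenerate subcontinuum of a tree $Y$ is a tree with no more endpoints than $Y$. A tree is a retract of a disk, so by Tietze's theorem a map from a closed subset of a metric space into a tree extends to the whole space. The continuum $\varprojlim(T,f)$ is $T$-like, and each of its subcontinua $H$ is the inverse limit of the sets $\pi_m(H)$ under the restrictions of $f$.

\section{INTRODUCTION}

In 1972, W.T. Ingram \cite{ingram} constructed a simple-triod-like continuum which is not arc-like, although all of its proper nondegenerate subcontinua are arcs. His obstruction was positive span. S.W. Young then asked for a continuum with the same subcontinua which is 4-od-like and not simple-triod-like (Problem 115 in \cite{lewis}). P. Minc \cite{minc1} gave one in 1993. He showed that the iterates of a simplicial bonding map do not factor through a simple triod, using the operation $d$ on simplicial maps developed in \cite{minc2}.

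In 2009, C.T. Kennaugh \cite{kennaugh} extended Minc's method to separate simple-$n$-od-like from simple-$(n-1)$-od-like among such continua for every $n\ge3$. His proof converts a cover into a simplicial factoring, rearranges the factoring through a long analysis of cases, and applies $d$ to shorten it. In 2025, L.C. Hoehn and H.A. Maldonado-Garcia \cite{hm} gave a second proof, with examples that also lie in the plane. They encode covers as combinatorial $n$-od covers, which generalize the chain quasi-orders of \cite{hoehn}.

The purpose of this paper is to prove Kennaugh's theorem by a direct topological argument. The arms of the example wind around a simple-$n$-od $T$, each through a different signed number of turns. A map into a tree with fewer than $n$ endpoints which keeps the arms of $T$ apart must also keep different turns apart (Section III). Hence a map which separates points well in one factor space does so in the next as well, and this quickly gives a contradiction (Section IV). No factoring is built or rearranged, and the target tree and the map into it stay fixed during the induction. The argument excludes all trees with fewer than $n$ endpoints at once. Planarity, which is obtained in \cite{hm}, is not claimed here.

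Several ideas come from the earlier work. Arms that wrap around the preceding tree go back to \cite{ingram}, the bonding map of \cite{kennaugh} visits arms in cyclic order, and wrapping patterns appear in \cite{hm}. Removing one bonding map at a time is the strategy of \cite{minc1} and \cite{kennaugh}. Lemma \ref{wind} takes the place of the operation $d$, and was suggested by considering the effect of $d$ when the arms are visited cyclically. No result of these papers is used in the proof.

\section{PRELIMINARIES}

Two lemmas are proved in this section. The first is the only place where endpoints are counted. The second is the usual passage from an inverse limit to one of its factor spaces. From here on, $n\ge3$ is a fixed integer.

\begin{lemma}\label{wind}
Let $W$ be a continuum, $Y$ a tree with fewer than $n$ endpoints, and $g:W\to Y$ and $\theta:W\to\R$ maps. Suppose that
\begin{equation}\tag{$*$}
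g(w)=g(w')\ \text{ and }\ \theta(w)=k\in\Z
\quad\text{imply}\quad
\theta(w')\in(k-\tfrac12,k+\tfrac12)+n\Z .
\end{equation}
Then $|\theta(w)-\theta(w')|<n$ whenever $g(w)=g(w')$.
\end{lemma}

\begin{proof}
For $j\in\Z$ let $B_j=g(\theta^{-1}(j+n\Z))$. By $(*)$, the compact sets $B_1,\ldots,B_n$ are pairwise disjoint. Give $Y$ a path metric, and take $\eta>0$ so that points belonging to different ones of these sets are more than $\eta$ apart. Choose a finite subset $F$ of $B=B_1\cup\cdots\cup B_n$ so that each point of $B$ is within $\eta$ of $F$. Call the closures of the components of $Y\setminus F$ \emph{pieces}. They are finitely many trees covering $Y$, and a point of $F$ lying in a piece is an endpoint of that piece.

\emph{Each piece $P$ misses some $B_j$.} Indeed, suppose $b\in P\cap B_j$. Follow a shortest arc from $b$ to $F$. It ends at a point of $P\cap F$, which is an endpoint of $P$ and, by the choice of $\eta$, lies in $B_j$. Since $P$ has fewer than $n$ endpoints, this cannot happen for all of $j=1,\ldots,n$.

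Since $Y$ is a tree, the pieces can be listed as $P_1,\ldots,P_s$ so that each $P_r$ with $r>1$ meets the union of its predecessors in a single point, which lies in $F$. Choose $j_r\in\Z$ with $P_r\cap B_{j_r}=\emptyset$. On $g^{-1}(P_r)$ the function $\theta$ omits $j_r+n\Z$, so reduction modulo $n$ gives a map
\[
\theta_r:g^{-1}(P_r)\to(j_r,j_r+n),\qquad \theta_r\equiv\theta \pmod n .
\]
If $b\in P_r\cap B_k$, then by $(*)$ the map $\theta_r$ sends the whole fiber $g^{-1}(b)$ into $(k'-\frac12,k'+\frac12)$, where $k'$ is the unique integer in $(j_r,j_r+n)$ congruent to $k$. So when two pieces share a point $b\in F$, their two maps differ on $g^{-1}(b)$ by a constant multiple of $n$.

Thus, after adding suitable multiples of $n$ to $\theta_2,\ldots,\theta_s$ in turn, the $\theta_r$ agree on the overlaps of their closed domains and define a map $\tilde\theta:W\to\R$. The difference $\tilde\theta-\theta$ takes values in $n\Z$, so it is constant because $W$ is connected. Each fiber of $g$ lies in some $g^{-1}(P_r)$, and there the values of $\tilde\theta$ lie in an open interval of length $n$.
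\end{proof}

\begin{lemma}\label{approx}
Let $T$ and $Y$ be trees, and let $f$ map $T$ onto itself. If $K=\varprojlim(T,f)$ is $Y$-like, then there are $m\ge0$ and a map $g:T\to Y$ so that
\[
\operatorname{dist}(f^m(z),f^m(z'))<1\quad\text{whenever } g(z)=g(z').
\]
\end{lemma}

\begin{proof}
As $\pi_0$ is uniformly continuous, there is a map $G:K\to Y$ so that $G(x)=G(x')$ implies $\operatorname{dist}(x_0,x_0')<1$. Extend $G$ over $T^\infty$, and define $s_m:T\to T^\infty$ by
\[
s_m(z)=(f^m(z),\ldots,f(z),z,z,\ldots).
\]
If no $G\circ s_m$ serves as $g$, there are $z_m,z_m'$ with $G(s_m(z_m))=G(s_m(z_m'))$ and $\operatorname{dist}(f^m(z_m),f^m(z_m'))\ge1$. Along a subsequence, $s_m(z_m)$ and $s_m(z_m')$ converge to points $x$ and $x'$. These lie in $K$, and they satisfy $G(x)=G(x')$ and $\operatorname{dist}(x_0,x_0')\ge1$, a contradiction.
\end{proof}

\section{THE EXAMPLE $K_n$}

In this section a map $f$ of a simple-$n$-od is defined together with a real function $h$ which records how far $f$ has wound. The subcontinua of the inverse limit are found in Section 4.2, and Lemma \ref{wind} is applied to $h$ in Section 4.3.

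\subsection{Definitions}

Let $T$ be the tree with vertex set $V=\{o,p_1,\ldots,p_n,q\}$ and edges
\[
[o,p_1],\ \ldots,\ [o,p_n],\ [p_n,q],
\]
each of length 1. It is a simple-$n$-od with arms $[o,p_1],\ldots,[o,p_{n-1}]$ and $[o,q]$. Subscripts of $p$ are read modulo $n$. Let $\rho:T\to T$ collapse $[p_n,q]$ to $p_n$ and fix all other points.

Define $\gamma:\R\to T$ by $\gamma(k)=p_k$ and $\gamma(k+\frac12)=o$ for $k\in\Z$, extended linearly. Thus $\gamma$ visits $p_1,\ldots,p_n$ in cyclic order and never enters $(p_n,q]$.

\begin{definition}
Let $\phi:W\to T$ and $g:W\to Y$ be maps. Then $g$ \emph{resolves} $\phi$ if the arc $[\phi(w),\phi(w')]$ contains no edge of $T$ whenever $g(w)=g(w')$.
\end{definition}

\subsection{The Bonding Map $f$}

For $1\le i\le n-1$, let $c_i$ be the midpoint of $[o,p_i]$. Define $h:T\to\R$ and $f:T\to T$ by the following table, where $h$ is linear on each arc listed.
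\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
arc & $h$ & $f$\\ \hline
$[o,c_i]$ & from $1$ to $in$ & $\gamma\circ h$\\
$[c_i,p_i]$ & constantly $in$ & linear, from $p_n$ to $q$\\
$[o,p_n]$ & from $1$ to $1-n$ & $\gamma\circ h$\\
$[p_n,q]$ & from $1-n$ to $1-2n$ & $\gamma\circ h$
\end{tabular}
\end{center}
So for $i<n$ the $i$th arm winds forward until it reaches $p_n$ for the $i$th time, and then runs out to $q$. The last arm winds backward twice. The table shows the following.
\begin{enumerate}
\item[(a)] $f(o)=f(p_n)=f(q)=p_1$, and $f(p_i)=q$ for $1\le i\le n-1$.
\item[(b)] $\rho\circ f=\gamma\circ h$, and $f^{-1}((p_n,q])=\bigcup_{i=1}^{n-1}(c_i,p_i]$.
\item[(c)] The finite set $f^{-1}(V)$ contains $V$ and cuts $T$ into closed arcs, called \emph{segments}, each of which is mapped homeomorphically onto an edge.
\item[(d)] The image of every edge contains $[o,p_1]$, and $f([o,p_1])=T$.
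\end{enumerate}
Let $K_n=\varprojlim(T,f)$. Since $f$ is onto, $K_n$ is a simple-$n$-od-like continuum.

\begin{proposition}\label{arcs}
The proper nondegenerate subcontinua of $K_n$ are arcs. Moreover, $K_n$ is indecomposable and atriodic.
\end{proposition}

\begin{proof}
Let $H$ be a proper subcontinuum and $H_m=\pi_m(H)$. If infinitely many $H_m$ contained an edge, then (d) would give $H_m=T$ for all $m$, and so $H=K_n$. Hence for large $m$ the set $H_m$ contains no edge. By (c), $H_{m+1}$ then contains no segment, so it has at most one point in $f^{-1}(V)$.

If $H_m$ misses $V$ for all large $m$, then $H_{m+1}$ misses $f^{-1}(V)$ for all large $m$. Otherwise, by (a), every $H_m$ contains $p_1$ or $q$, and these are endpoints of $T$ lying in $f^{-1}(V)$. In either case, for large $m$, the set $H_{m+1}$ has no point of $f^{-1}(V)$ other than possibly an endpoint of $T$. It therefore lies in one segment, and $f$ maps it homeomorphically onto $H_m$. Thus $H$ is an arc or a point.

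Two segments cannot cover $T$, so two proper subcontinua cannot cover $K_n$. A triod is neither an arc nor indecomposable, so $K_n$ contains no triod.
\end{proof}

\subsection{Lifting}

The next proposition removes one bonding map, and the theorem follows by repeating it.

\begin{proposition}\label{lift}
Let $W$ be a continuum, $Y$ a tree with fewer than $n$ endpoints, and $\phi:W\to T$ and $g:W\to Y$ maps. If $g$ resolves $f\circ\phi$, then $g$ resolves $\phi$.
\end{proposition}

\begin{proof}
Let $g(w)=g(w')$, and write $z=\phi(w)$ and $z'=\phi(w')$. By hypothesis, $[f(z),f(z')]$ contains no edge.

If $h(z)=k\in\Z$, then $\rho(f(z))=p_k$ by (b). As $[f(z),f(z')]$ does not contain $[o,p_k]$, the point $\rho(f(z'))=\gamma(h(z'))$ lies in $(o,p_k]$. That is, $h(z')\in(k-\frac12,k+\frac12)+n\Z$. So $\theta=h\circ\phi$ satisfies $(*)$, and Lemma \ref{wind} gives
\begin{equation}\tag{$**$}
|h(z)-h(z')|<n
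\end{equation}
for every such pair $z,z'$.

Suppose that $[z,z']$ contains an edge $e$. By symmetry, assume that $z$ lies on the side of $e$ away from $o$.

Case 1: $e=[o,p_n]$. Then $h(z)\le1-n$ and $h(z')\ge1$.

Case 2: $e=[p_n,q]$. Then $h(z)=1-2n$ and $h(z')\ge1-n$.

Case 3: $e=[o,p_i]$ with $1\le i\le n-1$. Then $z=p_i$ and $z'\notin(o,p_i]$. Since $f(z)=q$ and $[f(z),f(z')]$ contains no edge, $f(z')\in(p_n,q]$. By (b), $z'\in(c_j,p_j]$ for some $j\ne i$ with $1\le j\le n-1$. So $h(z)=in$ and $h(z')=jn$.

Each case contradicts $(**)$.
\end{proof}

\begin{proposition}\label{notlike}
If $Y$ is a tree with fewer than $n$ endpoints, then $K_n$ is not $Y$-like.
\end{proposition}

\begin{proof}
Suppose that it is. Since edges have length 1, Lemma \ref{approx} gives a map $g:T\to Y$ which resolves some $f^m$. Then $g\circ f$ resolves $f^{m+1}$. By Proposition \ref{lift}, applied $m+1$ times with $W=T$, the map $g\circ f$ resolves the identity of $T$. But $n\ge3$, so $f(p_1)=f(p_2)=q$ by (a), while $[p_1,p_2]$ contains an edge. This is a contradiction.
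\end{proof}

\begin{theorem}\label{main}
For every $n\ge3$, the continuum $K_n$ is simple-$n$-od-like but not simple-$(n-1)$-od-like, and all of its proper nondegenerate subcontinua are arcs. It is indecomposable and atriodic, and it is not $Y$-like for any tree $Y$ with fewer than $n$ endpoints.
\end{theorem}

\begin{proof}
A simple-$(n-1)$-od has $n-1$ endpoints, so Propositions \ref{arcs} and \ref{notlike} give all of the assertions.
\end{proof}

\section{FURTHER QUESTIONS}

The examples of \cite{hm} are built in the plane, whereas the bonding map above was chosen only to make the proof short.

\begin{question}
For which $n$ does $K_n$ embed in the plane?
\end{question}

Lemma \ref{wind} uses only the number of endpoints of $Y$, so it does not distinguish between trees with equally many endpoints. The following case of a question in Chapter V of \cite{kennaugh} therefore seems to need a further idea.

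\begin{question}
Let $G$ be a tree with at least two branch points. Is there an atriodic $G$-like continuum which is not $H$-like for any tree $H$ obtained from $G$ by collapsing an arc between two branch points?
\end{question}

\begin{thebibliography}{9}

\bibitem{hoehn} L.C. Hoehn, \emph{A non-chainable plane continuum with span zero}, Fund. Math. \textbf{211} (2011), 149--174.

\bibitem{hm} L.C. Hoehn and H.A. Maldonado-Garcia, \emph{Combinatorial $n$-od covers of graphs}, arXiv:2506.11979 (2025).

\bibitem{ingram} W.T. Ingram, \emph{An atriodic tree-like continuum with positive span}, Fund. Math. \textbf{77} (1972), 99--107.

\bibitem{kennaugh} C.T. Kennaugh, \emph{Complexity of atriodic continua}, Ph.D. dissertation, Texas Tech University, 2009, arXiv:0905.1978.

\bibitem{lewis} W. Lewis, \emph{Continuum theory problems}, Topology Proc. \textbf{8} (1983), 361--394.

\bibitem{minc1} P. Minc, \emph{An atriodic simple-4-od-like continuum which is not simple-triod-like}, Trans. Amer. Math. Soc. \textbf{338} (1993), 537--552.

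\bibitem{minc2} P. Minc, \emph{On simplicial maps and chainable continua}, Topology Appl. \textbf{57} (1994), 1--21.

\bibitem{nadler} S.B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\end{thebibliography}

\end{document}
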